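# Exact phase diagram and critical scaling of diffusion in the lifted Pomeau-Manneville map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifted Pomeau-Manneville (PM) map is a standard deterministic model of Lévy walks (LWs). Simulations indicate that it is superdiffusive only at integer values of its coupling length $R$, and otherwise either diffuses normally or localises. Here we prove an exact criterion that decides between these two alternatives for every non-integer $R$ and every nonlinearity $z>1$. For $R>1$, localisation ends at a band-merging point, earlier than previously proposed, and the diffusion coefficient grows linearly from there. We also prove that each localisation window contains infinitely many bifurcations. For $z>3/2$ we show that every superdiffusive parameter is a critical point, around which the mean square displacement follows a truncated or killed LW. The diffusion coefficient diverges on one side and the localisation length on the other, with exponents and amplitudes that we derive.

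**Lévy walks appear in a simple chaotic map on the line only when one parameter is tuned exactly. We determine what happens for all other values of that parameter. A single algebraic inequality tells whether particles spread or stay trapped. Near the tuned values the Lévy walk persists up to a long crossover time, and it fixes the transport seen afterwards.**

## I. Introduction

Intermittent maps give a deterministic mechanism for anomalous diffusion. The superdiffusive lift of the PM map was among the first systems described by LWs, through continuous-time random walk (CTRW) theory [2–4]. The exponents of its mean square displacement (MSD) were later obtained by dynamical methods [5,6], and limit laws and moment bounds for such maps are now rigorous [7,8]. All of this concerns maps with an exactly marginal fixed point.

Brevitt, Schulz, Pegler, Kantz and Klages [1] varied the second parameter $R$. They found superdiffusion only at integer $R$, noting that higher iterates are otherwise uniformly expanding. Their simulations showed normal diffusion for most other $R$, and windows of localisation just above the integers. They left four matters open:

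1. Where do the windows end? Their candidate, a crisis point, did not quite agree with their simulations.
2. Do the windows shrink with the integer part of $R$ and grow with $z$?
3. How does the generalised diffusion coefficient (GDC) behave at the transitions?
4. Is the observed hierarchy of bifurcation "bubbles" infinite?

Crossovers from anomalous to normal transport have been studied by stochastic modelling for intermittent maps with noise [9] or bias [10]. The laminar time scale that appears below is classical [11]. We know of no earlier derivation of the MSD of this map near integer $R$.

In this article we settle all four matters, the third under the restriction $z>3/2$ at integer $R$. Section II introduces the model. Section III gives the phase diagram, the onset of diffusion and the bifurcation scenario. Section IV treats the neighbourhood of integer $R$, and Sec. V concludes. All results are analytical, and the proofs are in the appendices.

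## II. Model and methods

For $z>1$ and $R>0$ let
$$M(x)=x+R\big((2x)^z-1\big)\quad(0<x\le\tfrac12),\qquad M(-x)=-M(x),\quad M(x+1)=M(x)+1. \tag{1}$$
We put $I=(-\frac12,\frac12)$, call $j+I$ the $j$th cell, and write $T$ for $M$ modulo 1 on $I$. The countably many orbits that hit $\frac12\mathbb Z$ are ignored. The MSD is
$$\mathcal M(n)=\int_I\big(M^n(x)-x\big)^2dx,$$
and the GDC is $K=\lim\mathcal M(n)/n^\beta$, where $\beta$ is the diffusive exponent. Throughout, $a=2^zR$ and $\gamma=1/(z-1)$, and $\sim$ means that the ratio tends to one.

### A. The core map

Write a non-integer $R$ as $k+\delta$, with integer $k\ge0$ and $0<\delta<1$. For $0<y\le1$ and $\delta\le\frac12$,
$$M(\delta y)=-k+\delta f(y),\qquad f(y)=y-1+\mu y^z,\qquad \mu=2R(2\delta)^{z-1}. \tag{2}$$
We define $\mu$ by this formula for all $\delta$. If $\mu\le1$, then $\delta\le\frac12$ and the *core* $\mathcal C=[-\delta,\delta]$ is invariant under $T$. There $T$ acts as the odd extension of $f$, and each step moves the particle by $-k\operatorname{sgn}y$ cells.

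The core map has a period-two orbit $\pm q$, where $f(q)=-q$, that is, $2q+\mu q^z=1$. Hence $\mu\le q$ exactly when $\mu\le\mu_*$, where $\mu_*(z)$ is the positive root of
$$2\mu_*+\mu_*^{z+1}=1. \tag{3}$$

### B. Flights

Near an integer $k\ge1$ we write $R=k-\epsilon$, with $\epsilon$ small and of either sign, and set
$$g(x)=M(x)+k=x+\epsilon+ax^z .$$
While the $g$-orbit of $x$ stays in $(0,\frac12)$, the particle moves $k$ cells to the left per step. We call this a *flight*. Its length $\ell(x)$ is the first $m\ge1$ with $g^m(x)\notin(0,\frac12)$.

If the orbit exits to the right, we put $\tau=\ell$, and the next flight starts at $G(x)=T^\tau(x)$. It exits to the left exactly when $\epsilon<0$ and $x<p=(|\epsilon|/a)^{1/z}$. It then lands in the core, and we put $\tau=\infty$. These definitions extend to $x<0$ by symmetry.

At $\epsilon=0$, the map $G$ has a continuous positive invariant density $h$ (Appendices C and D). The mean duration $\bar\tau=\int\tau h$ is finite for $z<2$. CTRW theory assumes that successive flights are independent. We instead bound their correlations uniformly in $\epsilon$, using operator renewal theory [12] and a linear version of a coupling argument (cf. [13]).

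## III. Variation of the coupling length $R$

### A. The diffusive exponent

Let $\delta_0=\frac12$. For $k\ge1$, let $\delta_k$ be the unique positive root of
$$2(k+\delta_k)(2\delta_k)^{z-1}=\mu_*(z). \tag{4}$$

**Theorem 1.** *Let $z>1$, and let $R=k+\delta$ be non-integer. If $\delta\le\delta_k$, then $\mathcal M(n)$ is bounded. If $\delta>\delta_k$, then $\mathcal M(n)=Kn+O(1)$ with $0<K<\infty$.*

The trapping mechanism, an interval invariant under $M^2$, was identified in [1]. The main content of Theorem 1 is the converse: there are no other windows, however narrow.

For $k\ge1$, Ref. [1] proposed that diffusion returns when the core loses its invariance, which happens at $\mu=1$. In fact it returns at $\mu=\mu_*<\frac12$. For $\mu_*<\mu\le1$ the orbits modulo 1 are still confined to the core, but the signs of successive steps no longer cancel in pairs. The particle then diffuses among cells spaced $k$ apart.

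For example, when $z=2$ we have $\mu_*\approx0.4534$, and the window above $R=1$ ends at
$$R=\tfrac12\big(1+\sqrt{1+\mu_*}\big)\approx1.103 .$$
The value proposed in [1] was $(1+\sqrt2)/2\approx1.207$.

Equation (4) also proves both monotonicity conjectures of [1]. Its root satisfies $2\delta_k<1$. The left side increases with $k$ and $\delta_k$ and decreases with $z$, while $\mu_*$ increases with $z$. So $\delta_k$ strictly decreases with $k$ and, for $k\ge1$, strictly increases with $z$. Moreover $\delta_k\sim\frac12(\mu_*/2k)^\gamma$ as $k\to\infty$, so the localised parameters have finite total length exactly when $z<2$.

### B. Onset of diffusion

At the right end of a window the GDC does not jump.

**Theorem 2.** *Let $R\downarrow k+\delta_k$. For $k\ge1$,*
$$K\sim k^2h_*(0)\,\frac{2+(z+1)\mu_*^z}{(1+z\mu_*)(2+z\mu_*^z)}\,(\mu-\mu_*), \tag{5}$$
*where $h_*$ is the invariant density of $f^2$ on $(-\mu_*,\mu_*)$ at $\mu=\mu_*$. For $k=0$, $K\sim2h_*(0)(R-\frac12)$, where $h_*$ is the invariant density of $T$ at $R=\frac12$. In both cases $h_*(0)>0$.*

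The case $k=0$ is the familiar random walk picture of the onset of diffusion [14]; see [15] for rigorous results on metastable maps. For $k\ge1$ the rare events are slips in the phase of the period-two oscillation, each of which moves the particle by $k$ cells.

### C. Bifurcation scenario

Let $\varphi$ be an odd map of $[-1,1]$, increasing and expanding on each half, with $\varphi(0^+)=-1$ and $\varphi(q)=-q$. We say that $\varphi$ *splits* if $\varphi(1)<q$. In that case a gap, or bubble, opens around $\pm q$. The restriction of $\varphi^2$ to $[-\varphi(1),\varphi(1)]$ rescales to a map $\mathcal R\varphi$ of the same type. This is the period-doubling renormalisation of Lorenz maps [16,17].

For $\mu\le1$, let $d(\mu)$ be the number of successive splittings of $f$. Almost every orbit of $T$ is eventually confined, in $|x|$, to $2^{d}$ disjoint, cyclically permuted bands.

**Theorem 3.** *The number $d(\mu)$ is finite, and $d(\mu)\to\infty$ as $\mu\to0$. More precisely, as $n\to\infty$,*
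$$\inf\{\mu:d(\mu)<n\}\sim\sup\{\mu:d(\mu)\ge n\}\sim\frac{2^{1-n}\ln2}{z}. \tag{6}$$

The hierarchy is therefore infinite in every window, as conjectured in [1]. By (2), successive thresholds in $\delta$ have limiting ratio $2^{1/z}$ for $k=0$, and $2^{1/(z-1)}$ for $k\ge1$.

## IV. The neighbourhood of integer $R$

### A. Scaling of the MSD

Fix $k\ge1$ and $z>\frac32$, and let $R=k-\epsilon$. For $\kappa\in\mathbb R$, let $\Theta_\kappa(y)$ be the time that the solution of $\dot y=\kappa+y^z$ needs to reach $0$ or $\infty$ from $y>0$. Define
$$W_\kappa(t)=\int_0^\infty\min\{t,\Theta_\kappa(y)\}^2dy,\qquad
\Delta_\kappa(s)=\int_0^\infty\Big(1-e^{-s\Theta_\kappa(y)}\mathbf 1_{\{\kappa+y^z>0\}}\Big)dy .$$
For $z<2$ put $A=2h(0)a^{-\gamma}/\bar\tau$.

**Theorem 4.** *Let $n\to\infty$ and $\epsilon\to0$ with $a^\gamma\epsilon\,n^{1+\gamma}\to\kappa\in\mathbb R$. Then*
$$\mathcal M(n)\sim k^2\begin{cases}A\,n^{3-\gamma}\int_0^1W_\kappa(t)\,dt,&\frac32<z<2,\\[2pt]
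\dfrac{n^2}{\ln n}\int_0^1W_\kappa(t)\,dt,&z=2,\\[4pt]
n^2\,\Phi_\kappa(1),&z>2,\end{cases} \tag{7}$$
*where $\Phi_\kappa$ is the continuous nondecreasing function with $\Phi_\kappa(0)=0$ and*
$$\int_0^\infty e^{-st}d\Phi_\kappa(t)=\frac1{\Delta_\kappa(s)}\int_0^\infty e^{-st}dW_\kappa(t).$$

These are the Montroll-Weiss expressions for an LW with flight times $\Theta_\kappa$. For $\kappa>0$ the flight times are bounded. For $\kappa<0$ some flights end in permanent trapping. The crossover time, at which $|\kappa|=1$, is
$$N=a^{-1/z}|\epsilon|^{-(z-1)/z}. \tag{8}$$

Setting $\kappa=0$ recovers the familiar laws $k^2(1-\gamma)n^2$ for $z>2$ and $k^2n^2/\ln n$ for $z=2$. For $z<2$ it gives
$$\mathcal M(n)\sim\frac{2k^2\gamma^\gamma A}{(2-\gamma)(3-\gamma)}\,n^{3-\gamma}.$$
This is the CTRW formula quoted in [1], with its factor $a(2-z)$ replaced by the exact quantity $2h(0)/\bar\tau$. By Theorem 4, these laws also hold at non-integer $R$ throughout $1\ll n\ll N$.

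### B. Divergence of the GDC and of the localisation length

We now let $n\to\infty$ first. Put $J_\pm=\int_0^\infty\Theta_{\pm1}(y)^2dy$, which is finite for $z>\frac32$.

**Theorem 5.** *Let $k\ge1$ and $z>\frac32$. As $R\uparrow k$,*
$$K\sim k^2J_+\begin{cases}A\,N^{2-\gamma},&\frac32<z<2,\\ N/\ln N,&z=2,\\ \frac z\pi\sin\!\big(\frac{2\pi}z\big)N,&z>2.\end{cases} \tag{9}$$
*As $R\downarrow k$,*
$$\liminf_{n\to\infty}\mathcal M(n)\sim\limsup_{n\to\infty}\mathcal M(n)\sim k^2J_-N^2. \tag{10}$$

Thus $K$ diverges as $\epsilon^{-(2z-3)/z}$ for $z<2$, and as $\epsilon^{-(z-1)/z}$ for $z>2$. The localisation length diverges as $\delta^{-(z-1)/z}$. The amplitude in (10) contains no invariant density, and neither does that in (9) for $z\ge2$.

For $z=2$ the integrals are $J_+=\pi\ln2$ and $J_-=\pi^2/4$. Hence
$$K\big|_{R=k-\epsilon}\sim\frac{\pi\ln2\;k^{3/2}}{\sqrt\epsilon\,\ln(1/\epsilon)},$$
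while at $R=k+\delta$ the MSD saturates at a value asymptotic to $\pi^2k/(16\delta)$.

## V. Conclusion

We have classified diffusion in the lifted PM map at all non-integer $R$. For $z>\frac32$, the sequence of events as $R$ passes an integer is now explicit. The GDC diverges, the particle localises on a length that is initially large, infinitely many bands merge, and diffusion resumes linearly at the last merging. Although exact LWs occupy a parameter set of measure zero, they govern a scaling region on both sides of it.

We have not treated the neighbourhood of integer $R$ for $z\le\frac32$. The fine structure of $K$ inside the diffusive phase and the effect of aging on (7) also remain open.

## Appendix A: Phase diagram

Here $R$ is not an integer. We have $T'\ge1$, with equality only at $0^\pm$, and $T(0^\pm)\ne0$. Hence $\inf(T^2)'>1$. Also, $T$ has finitely many monotone branches, and $1/T'$ has bounded variation (BV).

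We use two standard facts about such maps [18–20].

* The transfer operator $L$ is quasi-compact on BV, with finitely many eigenvalues of modulus one, all semisimple.
* Suppose $T$ is *covering* on an invariant interval $\Omega$: every subinterval has an image equal to $\Omega$, up to finitely many points. Then on $\Omega$ the only such eigenvalue is 1, it is simple, and the invariant density is bounded away from zero.

**1. Absorption.** Let $\mu\le1$. On the circle, $T$ is continuous except at 0. By expansion, every interval has an image containing 0 in its interior, so part of it falls into $\mathcal C$.

If $\phi$ is an eigenfunction with eigenvalue of modulus one, then $|\phi|$ is an invariant BV density. It gives no mass to $T^{-n}\mathcal C\setminus\mathcal C$, so it cannot be positive on an interval outside $\mathcal C$. Thus $\phi$ vanishes off $\mathcal C$. By quasi-compactness, the entrance time into $\mathcal C$ has an exponential tail.

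**2. Localisation.** If $R\le\frac12$, each closed cell is invariant. Now let $k\ge1$ and $\mu\le\mu_*$, so that $\mu\le q$. Then
$$f(0,q)=(-1,-q),\qquad f(-1,-q)=(-\mu,q)\subset(-q,q).$$
A core orbit therefore enters $(-q,q)$ within one step. It then returns every second step, after two opposite moves. So it never travels more than $2k$ cells. Together with step 1, this bounds the MSD.

**3. A growth lemma.** From now on let $\delta>\delta_k$. If $\mu\le1$, put $\Omega=\mathcal C$ and $x_*=\delta q$. If $\mu>1$, put $\Omega=I$ and $x_*=\frac12$.

The folded map $F(x)=\operatorname{dist}(M(x),\mathbb Z)$ is continuous on $[0,\frac12]$, with $M(0)=-R$, and $|T(x)|=F(|x|)$. The following lemma replaces the slope $\sqrt2$ condition of Williams' argument [21], which fails here, by convexity.

**Lemma A.** *For every nondegenerate closed interval $J\subset\Omega\cap[0,\frac12]$, some $J_n=F^n(J)$ contains $x_*$.*

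*Proof.* Suppose not. Then no $M(J_n)$ contains a half-integer. Call step $n$ a *fold* if $M(J_n)$ contains an integer in its interior. Every step has stretch $|M(J_n)|/|J_n|\ge1$, and only folds lose length. Since $\inf(T^2)'>1$, there are infinitely many folds.

The $i$th fold produces an interval $[0,\alpha_i]$ and loses at most half the length. It suffices to find $\Lambda>2$ that bounds from below the total stretch from $[0,\alpha_i]$ up to and including the next fold. For then $\alpha_{i+1}\ge\Lambda\alpha_i/2$ for all $i$, which is impossible.

*Case $\mu_*<\mu\le1$.* We use the coordinate $y$. The first image of $[0,\alpha_i]$ contains 1, and the second contains $\mu>q$. Both avoid $q$, so both lie in $(q,1]$, and neither step is a fold. Let $r\in(q,1)$ solve $f(r)=q$. The first image then lies in $(r,1]$. By convexity, the second and third steps have stretches at least
$$f'(r)\ge\frac{2q}{r-q},\qquad f'(q)\ge\frac{1-q}{q}.$$
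Their product is at least $2(1-q)/(r-q)>2$.

*Case $\mu>1$, $\delta\le\frac12$.* The map $M+k=x-\delta+ax^z$ has a fixed point $p=(\delta/a)^{1/z}<\delta$, and it pushes every point of $(p,\frac12]$ to the right. The first image of $[0,\alpha_i]$ contains $\delta$. It cannot contain $p$, since the images of $[p,\delta]$ eventually contain $\frac12$. So it lies to the right of $p$, and this step is not a fold. The next step has stretch at least $M'(p)=1+z\delta/p>2$.

*Case $\delta>\frac12$.* Put $\epsilon=1-\delta$ and $g=M+k+1=x+\epsilon+ax^z$. The interval $g[0,\alpha_i]$ contains $\epsilon$ and avoids $\frac12$, so $\alpha_i<\frac12-\epsilon$ for every $i$. At a fold, $g(J_n)$ therefore lies within $\frac12-\epsilon$ of a positive integer. This gives $x+ax^z>\frac12$ on $J_n$.

Hence $2x>w$ on $J_n$, where $w\in(0,1)$ solves $1-w=2Rw^z$. Since $R>\frac12$, we have $w<1-w^z\le z(1-w)$. The fold itself thus has stretch at least $g'(w/2)=1+z(1-w)/w>2$. ∎

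**4. Covering.** By the lemma, every interval in $\Omega$ has an image under $M$ containing a one-sided neighbourhood of a point of $\pm x_*+\mathbb Z$. We deduce that $T$ is covering on $\Omega$ and that the sets $M^n(\Omega)$ are not uniformly bounded.

If $\mu>1$, then $R>\frac12$. By symmetry, consider a left neighbourhood of the repelling fixed point $\frac12$. Its images eventually contain $(0,\frac12)$, and then $(-R,\frac12)$. This interval covers the circle and contains a left neighbourhood of $-\frac12$. The argument then repeats one cell further along.

If $\mu_*<\mu\le1$, let $f(c)=0$ with $c>0$. The map $f^2$ sends $(0,c)$ increasingly onto $(-\mu,1)$. It is expanding, fixes $q$, and causes no net change of cell.

A left neighbourhood of $q$ thus eventually covers $(-\mu,q)\ni-q$. A right neighbourhood covers $(q,1)$, whose image is $(-q,\mu)\ni q$. Either way we reach a two-sided neighbourhood of $q$ or $-q$.

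Under $f^2$, such neighbourhoods cover $(-\mu,1)$ or $(-1,\mu)$, respectively, from some time on. Each of these intervals contains both $q$ and $-q$, so the whole core is covered. One more step reaches neighbourhoods of $\pm q$ in the cells at distance $k$, and the argument repeats.

**5. Normal diffusion.** By steps 1 and 4, $L$ has a spectral gap. Its invariant density $\rho$ is even and is bounded below on $\Omega$. The velocity $v=M-\mathrm{id}$ is odd and BV. Hence, for some $\theta<1$,
$$\int (v\circ T^i)(v\circ T^{i+j})\,dx=\int vL^j(v\rho)\,dx+O(\theta^{i+j}),$$
and the first term on the right is $O(\theta^j)$. Summation gives $\mathcal M(n)=Kn+O(1)$, with
$$K=\int v^2\rho+2\sum_{j\ge1}\int vL^j(v\rho).$$
The same $K$ results for every even BV initial density.

The function $\chi=\rho^{-1}\sum_{j\ge1}L^j(v\rho)$ is bounded on $\Omega$. Expanding the square shows that $K=\int(v+\chi-\chi\circ T)^2\rho$. If $K=0$, then $|M^n(x)-x|\le2\|\chi\|_\infty$ for all $n$ and almost all $x\in\Omega$. This contradicts step 4, and Theorem 1 follows. ∎

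## Appendix B: Bifurcation calculations

Let $m=\varphi(1)$. If $m<q$, then $|\varphi|$ exchanges the disjoint intervals $[0,m]$ and $[|\varphi(m)|,1]$. Every point between them, other than $q$, is expelled into them. Induction and step 1 of Appendix A give the $2^d$ bands.

Suppose the slopes of $\varphi$ lie in $[s_-,s_+]$. The chord slopes on $[0,q]$ and $[q,1]$ are $(1-q)/q$ and $(m+q)/(1-q)$. Their product gives
$$s_-^2\le1+m/q\le s_+^2 .$$
So $\varphi$ splits if $s_+^2<2$, and does not split if $s_-^2\ge2$. When it splits, the slopes of $\mathcal R\varphi$ lie in $[s_-^2,s_+^2]$.

Now let $\mu<\mu_*$, and let $s_\pm$ be the extreme slopes of $\mathcal Rf$. For $n\ge2$ it follows that
$$s_+^{2^{n-1}}<2\ \Longrightarrow\ d(\mu)\ge n\ \Longrightarrow\ s_-^{2^{n-1}}<2 . \tag{B1}$$
These slopes are $f'(y)f'(|f(y)|)$ for $0<y\le\mu$. Since $|f(y)|\ge q\ge\frac13$, we have $s_-\ge1+z3^{1-z}\mu$. Thus $d(\mu)$ is finite, and $d(\mu)\ge n$ forces $\mu=O(2^{-n})$.

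As $\mu\to0$, the slopes equal $(1+O(\mu^z))(1+z\mu+O(\mu^2))$. Because $z>1$, this gives $\ln s_\pm\sim z\mu$. Inserting this in (B1) proves Theorem 3. ∎

## Appendix C: Uniform renewal estimates

We use the norm $\|\phi\|=\|\phi\|_1+\operatorname{var}\phi$ on $I$, which dominates $\|\phi\|_\infty$. Constants $C$ are independent of the small parameter $\epsilon$.

Consider odd maps $G$, depending on $\epsilon$, with increasing branches $w$ on disjoint intervals $I_w\subset I$. Mirror branches $w,\bar w$ have equal durations $\tau_w\in\mathbb N$ and opposite jumps $\xi_w$. Outside the branches, $\tau=\infty$.

Let $\psi_w$ be the inverse of branch $w$. Define $P_w\phi=\psi_w'\cdot\phi\circ\psi_w$ on $G(I_w)$, and zero elsewhere. Put $P_\lambda=\sum_we^{-\lambda\tau_w}P_w$. We assume the following.

* **(H1)** *Regular* branches map onto $I$ and satisfy $\operatorname{var}\ln\psi_w'\le\ln D$. Compositions of $r$ of their inverses have derivative at most $D\theta^r$. The constants $D$ and $\theta<1$ are fixed.
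* **(H2)** The remaining, *exceptional*, branches satisfy $\sum\|P_w\|\to0$ as $\epsilon\to0$.
* **(H3)** At $\epsilon=0$ all branches are regular, they fill $I$, and each $\psi_w'$ is absolutely continuous. Let $P=\sum P_w$ be their transfer operator. Then $\|P_\lambda\phi-P\phi\|\to0$ as $(\epsilon,\lambda)\to0$, for every absolutely continuous $\phi$.

We extend the notation to words of branches, adding durations. Let $U_t$ be the sum of $P_w$ over all words of duration $t$, with $U_0=\mathrm{id}$. Then $u_t=U_t1$ is the density of flights that start at time $t$. Put $\hat u_\lambda=\sum_te^{-\lambda t}u_t$.

**Lemma C.** *The operator $P$ has a unique invariant BV probability density $h$, which is even, absolutely continuous and bounded away from zero. Put $\mathcal D(\lambda)=\int h(1-e^{-\lambda\tau})$. For small $|\epsilon|$ and small $\lambda>0$:*

*(i) $\sum_t\|U_t\phi\|\le C\|\phi\|$ for all odd $\phi$;*

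*(ii) $\sum_te^{-\lambda t}\|u_t\|\le C/\mathcal D(\lambda)$;*

*(iii) $\|\mathcal D(\lambda)\hat u_\lambda-h\|\to0$ as $(\epsilon,\lambda)\to0$.*

*Proof.* A regular word of length $r$ satisfies $D^{-r}|I_w|\le\psi_w'\le D^r|I_w|$ and $\operatorname{var}\ln\psi_w'\le r\ln D$. In particular, $\|P_w\|\le C|I_w|$ for single regular branches. Using $\sup_{I_w}|\phi|\le\operatorname{var}_{I_w}\phi+|I_w|^{-1}\int_{I_w}|\phi|$ and summing over regular words, we get
$$\sum_w\operatorname{var}P_w\phi\le D\theta^r(1+r\ln D)\operatorname{var}\phi+C_r\|\phi\|_1 .$$
Choose $r_0$ so that the first coefficient is at most $\frac12$. Iterating, for $r=jr_0$ the sum is at most $2^{-j}\operatorname{var}\phi+C_0\|\phi\|_1$, with $C_0$ independent of $j$.

Put $c=D^{-r}$, and define the constant $c_w(\phi)=c\int_{I_w}\phi$. With $\bar\phi_w$ the mean of $\phi$ on $I_w$,
$$P_w\phi-c_w(\phi)=(\psi_w'-c|I_w|)\,\phi\circ\psi_w+c|I_w|\,(\phi\circ\psi_w-\bar\phi_w).$$
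Since $\psi_w'\ge c|I_w|$, this gives
$$\sum_w\|P_w\phi-c_w(\phi)\|_1\le(1-c)\|\phi\|_1+2cD\theta^r\operatorname{var}\phi .$$

Fix $j$ with $4C_0D\theta^r+2^{-j}\le\frac12$, and use the equivalent norm $\|\phi\|_*=\|\phi\|_1+\frac{c}{2C_0}\operatorname{var}\phi$. The two estimates combine to a contraction by the factor $1-c/2$. For words containing an exceptional branch, set $c_w=0$. By (H2), they contribute $o(1)\|\phi\|$ in total. So, with $\sigma=1-c/4$ and the sum over all words of length $r$,
$$\sum_{w}\|P_w\phi-c_w(\phi)\|_*\le\sigma\|\phi\|_* . \tag{C1}$$

At $\epsilon=0$ we have $\sum_wc_w(\phi)=c\int\phi$, so $P^r$ contracts functions of mean zero. Hence $P^n1$ converges in norm to a unique invariant density $h$, which inherits evenness and absolute continuity. By continuity, $h$ is bounded below on $I_w$ for some long word $w$. Then $h\ge P_wh$ bounds it below everywhere.

(i) For odd $\phi$ we have $c_w(\phi)+c_{\bar w}(\phi)=0$. Group the words of length $r$ by duration. Each group maps $\phi$ to an odd function. By (C1), the $*$-norms of these functions sum to at most $\sigma\|\phi\|_*$. Iterating and summing the geometric series proves (i).

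(ii), (iii) Let $S_j$ be the sum of $e^{-\lambda\tau_w}\|P_w1\|_*$ over words of length $j$. By (C1), $S_{j+r}\le\sigma S_j+\int P_\lambda^j1$. Therefore
$$\sum_te^{-\lambda t}\|u_t\|\le C\int\hat u_\lambda<\infty. \tag{C2}$$
Integrating $\hat u_\lambda=1+P_\lambda\hat u_\lambda$ gives $\int(1-e^{-\lambda\tau})\hat u_\lambda=1$. Put $\rho=\hat u_\lambda/\int\hat u_\lambda$ and $\zeta=\rho-h$. By (H3),
$$\rho-P_\lambda\rho=\int(1-e^{-\lambda\tau})\rho=o(\|\rho\|),\qquad\|h-P_\lambda h\|=o(1).$$
Thus $\|\zeta-P_\lambda^r\zeta\|=o(1+\|\zeta\|)$.

On the other hand, $\int\zeta=0$. By (H2) and (H3), the sum of $e^{-\lambda\tau_w}|I_w|$ over regular words of length $r$ tends to 1. So $\sum_we^{-\lambda\tau_w}c_w(\zeta)=o(\|\zeta\|)$, and (C1) gives $\|P_\lambda^r\zeta\|_*\le(\sigma+o(1))\|\zeta\|_*$.

It follows that $\|\zeta\|\to0$. Since $h$ is bounded below, $1/\int\hat u_\lambda\sim\mathcal D(\lambda)$. This proves (iii), and (C2) gives (ii). ∎

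**Correlations between flights.** Let $\xi_m(x)$ be odd functions that vanish for $m\le0$ and equal $\xi_w$ on $I_w$ for $m\ge\tau_w$. Let $t_i$ be the starting time of flight $i$, and put $X_n=\sum_i\xi_{n-t_i}(G^ix)$. Then
$$\int X_n^2=\sum_{t}\int u_t\,\xi_{n-t}^2+2\sum_{t,m,s}\int\xi_{n-t-m-s}\;U_s\Big(\sum_{\tau_w=m}\xi_wP_wu_t\Big).$$
The function in parentheses is odd. Parts (i) and (ii), with $\lambda=1/n$, therefore give
$$\Big|\int X_n^2-\sum_t\int u_t\,\xi_{n-t}^2\Big|\le\frac{C}{\mathcal D(1/n)}\Big(\sum_{\tau_w\le n}|\xi_w|\,\|P_w\|\Big)\max_{m\le n}\|\xi_m\|_1 . \tag{C3}$$

## Appendix D: Lévy walk calculations

**1. The hypotheses.** Consider the flights of Sec. II B. Put $b_0=\frac12$ and $b_m=g^{-1}(b_{m-1})$, for as long as $b_m>0$ exists. The convex map $g^m$ sends $(b_m,b_{m-1})$ onto $(\frac12,k+\frac12)$, which gives $k$ regular branches of duration $m$. Its derivative is at least $g'(b_1)>1$. Its distortion telescopes:
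$$\frac{(g^m)'(b_{m-1})}{(g^m)'(b_m)}=\frac{g'(b_0)}{g'(b_m)}\le g'(\tfrac12).$$
This proves (H1).

Exceptional branches occur only for $\epsilon>0$, when the sequence stops at some $b_{m_0}\le\epsilon$. The map $g$ sends $(0,b_{m_0})$ into $(b_{m_0},b_{m_0-1})$, whose length lies in $[\epsilon,2\epsilon]$. So there are at most $2k$ exceptional branches, each with monotone $\psi_w'\le C\epsilon$. Hence $\|P_w\|\le C\epsilon$, which is (H2).

Branches of a fixed duration converge in $C^2$ as $\epsilon\to0$. Those of duration greater than $m$ have total operator norm at most $C(b_m+|\epsilon|)$. This tends to zero when $\epsilon\to0$ and then $m\to\infty$, which proves (H3).

**2. A Montroll-Weiss formula.** Let $\xi_m$ be the change of cell during the first $\min(m,\tau)$ steps, so that $|M^n(x)-x-X_n|\le1$. For small $\epsilon<0$ we have $\mu\le\mu_*$, so a particle in the core moves at most $2k$ cells. In all cases, therefore, $|\xi_m|=k\min(m,\ell)+O(1)$. Put
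$$L_j(n)=\int\min(n,\ell)^j,\qquad B(n)=\sum_{t\le n}\int u_t\min(n-t,\ell)^2 .$$
By step 1, both factors after $C/\mathcal D$ in (C3) are $O(L_1(n))$. Hence
$$\Big|\int X_n^2-k^2B(n)\Big|\le C\,\frac{L_1(n)^2}{\mathcal D(1/n)} . \tag{D1}$$

The function $B$ is nondecreasing. By Lemma C(iii), as $(\epsilon,\lambda)\to0$,
$$\hat B(\lambda):=\sum_{n\ge1}e^{-\lambda n}\big(B(n)-B(n-1)\big)\sim\frac{\mathcal Q(\lambda)}{\mathcal D(\lambda)},\qquad\mathcal Q(\lambda)=\int h\sum_{m=1}^{\ell}(2m-1)e^{-\lambda m}. \tag{D2}$$

**3. Flight times.** Let $V(x)=\epsilon+ax^z$, and let $\Theta(x)$ be the time that the flow $\dot x=V$ needs to reach $0$ or $\infty$. Along one step of $g$, the speed $|V|$ increases by a factor of at most $1+\sup V'$. So the step takes a flow time between $(1+\sup V')^{-1}$ and 1.

On $(0,\eta)$ we have $V'=O(\eta^{z-1})$. Beyond $\eta$, both the number of steps and the flow time are bounded once $|\epsilon|<a\eta^z/2$. Therefore
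$$|\ell-\Theta|\le C\eta^{z-1}\Theta+C_\eta . \tag{D3}$$
In particular, $\ell\le Cx^{1-z}$ for $x\ge2p$. With $x=(an)^{-\gamma}y$, we have exactly $\Theta(x)=n\Theta_{\kappa'}(y)$, where $\kappa'=a^\gamma\epsilon n^{1+\gamma}$.

At $\epsilon=0$, (D3) shows that $\int\ell^2=\infty$ for $z>\frac32$. By Fatou's lemma, $L_2(n)\to\infty$ as $n\to\infty$ and $\epsilon\to0$. Cauchy-Schwarz gives $L_1\le m+(2b_mL_2)^{1/2}$ for every fixed $m$. Consequently
$$L_1(n)^2=o\big(L_2(n)\big). \tag{D4}$$
Since $L_2(n)\le C\mathcal Q(1/n)$, the error in (D1) is $o(\hat B(1/n))$.

**4. Proof of Theorem 4.** Set $\lambda=s/n$ and rescale as in step 3. By (D3), $\ell/n\to\Theta_\kappa(y)$ for almost all $y$, and $\min(1,\ell/n)\le C\min(1,y^{1-z})$. This bound is square integrable for $z>\frac32$. Dominated convergence gives
$$\mathcal Q(s/n)\sim2h(0)(an)^{-\gamma}n^2\int_0^\infty e^{-st}dW_\kappa(t).$$
The denominator satisfies
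$$\mathcal D(s/n)\sim\begin{cases}s\bar\tau/n,&z<2,\\2h(0)\,s\ln n/(an),&z=2,\\2h(0)(an)^{-\gamma}\Delta_\kappa(s),&z>2.\end{cases}$$
These three cases are obtained as follows.

* For $z<2$, the region $|x|<2p$ contributes $O(n^{-\gamma})=o(1/n)$. Elsewhere $\tau\le C|x|^{1-z}$ is dominated by an integrable function.
* For $z=2$, the regions $|x|<Y/n$ and $|x|>\eta$ contribute $O(1/n)$. Between them, (D3) allows us to replace $1-e^{-s\tau/n}$ by $s/(an|x|)$. The relative error in the integral is arbitrarily small for large $Y$ and small $\eta$.
* For $z>2$, the bound $\min(1,y^{1-z})$ is itself integrable.

We now apply the continuity theorem for Laplace transforms [22, Sec. XIII.1]. It states that convergence of the transforms for all $s>0$ implies convergence of the distribution functions at continuity points of the limit. By (D2), the rescaled $B(tn)$ converges to $\int_0^tW_\kappa$ for $z\le2$, and to $\Phi_\kappa(t)$ for $z>2$.

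In the last case, the same theorem applied to $\int u_t$ shows that $1/\Delta_\kappa$ is the transform of a measure. So $\Phi_\kappa$ is the convolution of $W_\kappa$ with that measure, and is continuous. Its transform decays only polynomially in $s$, so $\Phi_\kappa(1)>0$.

In every case $B(n)$ is comparable to $\hat B(1/n)$, and the error in (D1) is negligible. This proves (7). ∎

**5. Proof of Theorem 5.** Fix a small $\epsilon\ne0$ and let $\lambda\to0$. Write $L_j=L_j(\infty)$, and let $o(1)$ refer to $\epsilon\to0$. Then $\mathcal Q(\lambda)\to\int h\ell^2$.

If $\epsilon>0$, then $\mathcal D(\lambda)\sim\lambda\int h\ell$, and $\int X_n^2\sim Kn$ by Theorem 1. Abel summation of (D1), together with (D2), gives
$$K=\frac{(1+o(1))\,k^2\int h\ell^2+O(L_1^2)}{\int h\ell}.$$

If $\epsilon<0$, then $\mathcal D(\lambda)\to\int_{-p}^ph\sim2h(0)p$, and $B(n)\uparrow\hat B(0^+)$. So the upper and lower limits of $\int X_n^2$ are given by the same expression, with denominator $2h(0)p$.

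By (D4), the term $O(L_1^2)$ is negligible in both cases. Finally, rescale with $N$ in place of $n$, so that $\kappa'=\pm1$ and $p=(aN)^{-\gamma}$. As in step 4, (D3) gives $\int h\ell^2\sim2h(0)pN^2J_\pm$. For $\epsilon>0$ it also gives
$$\int h\ell\sim\begin{cases}\bar\tau,&z<2,\\2h(0)a^{-1}\ln N,&z=2,\\2h(0)pN\int_0^\infty\Theta_1(y)\,dy,&z>2.\end{cases}$$
Here
$$\int_0^\infty\Theta_1(y)\,dy=\int_0^\infty\frac{y\,dy}{1+y^z}=\frac{\pi}{z\sin(2\pi/z)}.$$
Substitution yields (9) and (10). ∎

## Appendix E: Onset calculations

Let $k\ge1$, and let $\mu$ be slightly larger than $\mu_*$. We apply Appendix C on $(-q,q)$, rescaled to $I$, with small parameter $\mu-\mu_*$.

Define $y_0>0$ by $f^2(y_0)=-q$. The map $f^2$ sends $(y_0,q)$ onto $(-q,q)$. This is a regular branch, with $\tau=2$ and $\xi=0$.

For $0<y<y_0$, the first three points of the orbit have signs $+,-,-$, so the particle moves $k$ cells. The interval $f^3(0,y_0)$ is a left neighbourhood of $q$, of length comparable to $y_0$. Continue to apply $f^2$ until its length first exceeds a small fixed constant. This takes $O(\ln(1/y_0))$ steps and causes no further net displacement.

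Since $f^2$ is smooth and expanding near $q$, the logarithm of the total derivative has uniformly bounded variation. We obtain one exceptional branch, with
$$\|P_w\|=O(y_0),\qquad|\xi_w|=k,\qquad\tau_w=O(\ln(1/y_0)).$$
Adding the mirror branches, (H1) and (H2) hold. So does (H3), because $(f^2)'$ is absolutely continuous and depends continuously on $\mu$ in the BV norm.

Take $\xi_m=\xi\mathbf 1_{\{m\ge\tau\}}$. Then $X_n$ differs from the displacement by $O(1)$, so $\int X_n^2\sim Kn$ by step 5 of Appendix A. The right side of (C3) is $O(y_0^2n)$. The increments of $\sum_t\int u_t\xi_{n-t}^2$ have Laplace transform $\int\hat u_\lambda\xi^2e^{-\lambda\tau}$. Abel summation and Lemma C(iii) give
$$K=(1+o(1))\frac{\int h\xi^2}{\int h\tau}+O(y_0^2)\sim\frac{2k^2h_*(0)y_0}{2}.$$

Since $f^2(0^+)=-\mu$ and $(f^2)'(0^+)=1+z\mu$, we have $y_0\sim(\mu-q)/(1+z\mu_*)$. Differentiating $2q+\mu q^z=1$ at $q=\mu=\mu_*$ gives
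$$\frac{d(\mu-q)}{d\mu}=\frac{2+(z+1)\mu_*^z}{2+z\mu_*^z}.$$
This proves (5).

For $k=0$, use $T$ on $I$ and define $y_0$ by $M(y_0)=-\frac12$, so that $y_0\sim R-\frac12$. The regular branches have $\tau=1$ and $\xi=0$, and their twofold compositions are uniformly expanding. The interval $(0,y_0)$ jumps one cell and lands next to the repelling fixed point $\frac12$. Following it as above gives an exceptional branch with $|\xi_w|=1$. The same calculation yields $K\sim2h_*(0)y_0$, which completes the proof of Theorem 2. ∎
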